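\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\cn}[1]{\mathsf{#1}}

\begin{document}
\title[Conjugacy of 4-braids in cubic time]{An elementary solution in cubic time to the conjugacy problem in the 4-strand braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Calvez and Wiest that conjugacy of four-strand braids can be decided, and a conjugating braid found, in cubic time. We do so by showing that the dual Super Summit Set of every four-strand braid has at most quadratic size.
\end{abstract}
\maketitle

\section{Introduction}

Dehn's \emph{conjugacy decision problem} (CDP) asks whether two given elements $x,y$ of a group satisfy $x=y^z:=z^{-1}yz$ for some~$z$. The \emph{conjugacy search problem} (CSP) asks for such a~$z$ when there is one.

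In the braid groups $B_n$, both problems were solved by Garside~\cite{garside}. His method was refined by ElRifai and Morton~\cite{em}, who attach to a braid~$x$ a finite set of shortest conjugates, the \emph{Super Summit Set} $SSS(x)$. Birman, Ko and Lee~\cite{bkl1,bkl2} adapted this construction to a second Garside structure on~$B_n$, the \emph{dual} one. For fixed~$n$, one element of $SSS(x)$ can be found in quadratic time, and the others at a linear cost each. Everything therefore depends on the size of this set, which can be exponential in the classical structure of~$B_5$~\cite{caruso}.

The purpose of this article is to give a simple proof of the following result.

\begin{thm}[Calvez and Wiest \cite{cw}]\label{T:main}
In the group $B_4$, the problems CDP and CSP can be solved in time $O(\ell^3)$, where $\ell$ is the length of the input words.
\end{thm}

The proof in~\cite{cw} starts by computing the Nielsen-Thurston type of the input, and calls on separate algorithms for reducible and for periodic braids~\cite{cwNT,bggm3}. A pseudo-Anosov braid is replaced by a rigid conjugate of one of its powers~\cite{bggm1,calvez}, which is legitimate by uniqueness of roots~\cite{gmroots}. The rigid conjugates are then counted. Both the search for a rigid conjugate and the count rest on the linear conjugator bound of Masur and Minsky~\cite{mm}, and thus on hierarchies in the curve complex.

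We shall need none of these results. Instead, we show that the algorithm of Birman, Ko and Lee is already cubic on~$B_4$:

\begin{thm}\label{T:bound}
There is a constant $C$ such that, for every $x\in B_4$, the dual Super Summit Set of $x$ has at most $C\cdot\max(1,r)^2$ elements, where $r$ is their common canonical length.
\end{thm}

In particular, this answers for the dual structure the question on Super Summit Sets which closes Section~3 of~\cite{cw}. The algorithm is then the following.

\medskip
\noindent{\bf ALGORITHM:}\\
INPUT: two words representing $x,y\in B_4$.\\
OUTPUT: a braid $z$ with $x=y^z$, or the information that none exists.
\begin{itemize}
\item[(1)] By cycling and decycling, find $z_1,z_2$ such that $\bar x=x^{z_1}\in SSS(x)$ and $\bar y=y^{z_2}\in SSS(y)$.
\item[(2)] Starting from $\bar y$, list $SSS(y)$ by repeated conjugation by simple elements.
\item[(3)] If $\bar x$ is in the list, say $\bar x=\bar y^{\,c}$, return $z_2cz_1^{-1}$. If not, return ``not conjugate''.
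\end{itemize}
\medskip

The idea behind Theorem~\ref{T:bound} is that, except in one special case, the elements of $SSS(x)$ can be laid out on the vertices of a cylinder of circumference at most~$r$. This cylinder is tiled by triangles and lozenges, which can meet at a vertex in only three ways. If it is much longer than~$r$, then these local rules force a short period, and the cylinder closes up into a small torus.

The tilings in question are those of the flats in Brady's complex~\cite{brady}. Barr\'e and Pichot~\cite{bp} classified the ones which cover the whole plane. We do not use their classification: what we need is a quantitative statement about finite discs (Lemma~\ref{L:uniform}), which has a short direct proof. The special case (Proposition~\ref{P:sides}) corresponds to Proposition~3.4 of~\cite{cw}. The idea of isolating it and the outline of its treatment come from there, but the tilings replace the calculations with normal forms.

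Let us also mention that a polynomial solution in $B_4$ based on the dual structure was announced in \cite[Section~5.1]{bkl2}. According to its abstract, the thesis~\cite{lee} obtains one by analysing a reduced Super Summit Set. We have not seen the text of this thesis.

Section~\ref{S:garside} contains the Garside theory that we use. Theorem~\ref{T:bound} is proved in Section~\ref{S:bound}, and Theorem~\ref{T:main} in Section~\ref{S:main}.

\section{Background from Garside theory}\label{S:garside}

The first two subsections collect standard facts from~\cite{bkl1,bkl2}. These are the only results that we quote. In the third we describe the Super Summit Set in a form suited to drawing pictures.

\subsection{The dual structure on $B_4$}

Let $\delta=\sigma_1\sigma_2\sigma_3$ and $\tau(g)=g^\delta$. The braid $\delta^4$ is central. The dual monoid is generated by six \emph{atoms}: the four \emph{sides} $\sigma_1,\sigma_2,\sigma_3$ and $\sigma_4=\tau(\sigma_1)$, and the two \emph{diagonals} $d_i=d_{i+2}=\sigma_{i+1}^{-1}\sigma_i\sigma_{i+1}$. Indices are read modulo~4, and $\tau$ lowers them by~1. We write $g\pre h$ if $g^{-1}h$ lies in this monoid. This is a lattice order on $B_4$, with meet $\wedge$ and join~$\vee$. It is invariant under left multiplication, and under right multiplication by~$\delta^{\pm1}$.

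The \emph{simple} elements are those $s$ with $1\pre s\pre\delta$. They are $1$, $\delta$, the six atoms, and the six \emph{coatoms}
\begin{equation}\label{E:rel}
c_i=\sigma_i\sigma_{i+1}=\sigma_{i+1}d_i=d_i\sigma_i,\qquad q_i=q_{i+2}=\sigma_i\sigma_{i+2}.
\end{equation}
These are all the factorizations of a coatom into atoms. There are sixteen of them, forming four $\tau$-orbits. The complement $\partial s=s^{-1}\delta$ is given by $\partial\sigma_i=c_{i+1}$, $\partial c_i=\sigma_{i+2}$, $\partial d_i=q_i$ and $\partial q_i=d_{i+1}$. We call the $d_i$ and $q_i$ \emph{special}, and the $\sigma_i$ and $c_i$ \emph{ordinary}. Both $\partial$ and $\tau$ respect this distinction.

Let $H$ be the bipartite graph joining an atom $a$ to a coatom $c$ whenever $a\prec c$. By~\eqref{E:rel}, it consists of the octagon $\sigma_1,c_1,\sigma_2,c_2,\sigma_3,c_3,\sigma_4,c_4$ and of four \emph{chords} of length~2, namely $\sigma_i,q_i,\sigma_{i+2}$ and $c_i,d_i,c_{i+2}$, which join opposite vertices. We mark the edges $\{\sigma_i,c_i\}$ with the letter~$\cn T$, the edges $\{c_i,\sigma_{i+1}\}$ with~$\cn A$, and the chords with~$\cn O$. The graph $H$ has no 4-cycle. A 6-cycle consists either of two chords and two opposite edges, or of one chord and half of the octagon. Up to starting point and direction, it therefore reads
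\begin{equation}\label{E:rings}
\cn{OAOA},\qquad \cn{OTOT}\qquad\text{or}\qquad \cn{OATAT}.
\end{equation}

\subsection{Normal forms and Super Summit Sets}

Every braid has a unique \emph{normal form} $s_1\cdots s_r\delta^p$, where each $s_i$ is an atom or a coatom and $\partial s_i\wedge s_{i+1}=1$ for $0<i<r$. (We put the power of $\delta$ on the right.) The \emph{infimum} $p$ is the largest integer, and the \emph{supremum} $p+r$ the smallest, for which the braid lies between $\delta^p$ and~$\delta^{p+r}$. The integer $r$ is the \emph{canonical length}. Within the conjugacy class of~$x$, the maximal infimum and the minimal supremum can be attained simultaneously, and $SSS(x)$ is the set of conjugates which attain both.

\begin{prop}[\cite{bkl1,bkl2}; see also \cite{em,ggm}]\label{P:standard}
Let $x\in B_4$ be given by a word of length~$\ell$.
\begin{itemize}
\item[(i)] The normal form of an element of $SSS(x)$, and a braid conjugating $x$ to it, can be computed in time $O(\ell^2)$ by cycling and decycling.
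\item[(ii)] Given the normal form of $y\in SSS(x)$ and a simple element~$s$, the normal form of $y^s$ can be computed in time $O(\ell)$.
\item[(iii)] Any element of $SSS(x)$ can be reached from any other by successive conjugations by simple elements, without leaving $SSS(x)$.
\end{itemize}
\end{prop}

\subsection{Tracks}\label{S:tracks}

Until the end of Section~\ref{S:bound} we fix $x\in B_4$, and we denote by $p$ and $r$ the infimum and the canonical length of the elements of $SSS(x)$. If such an element has $k$ coatoms in its normal form, then its exponent sum is $3p+r+k$. Hence $k$ depends only on~$x$, as noted in~\cite{bkl2}. Passing to $x^{-1}$ inverts the Super Summit Set and replaces $(p,r,k)$ by $(-p-r,r,r-k)$. Moreover $\#SSS(x)\leqslant12^r$. So in proving Theorem~\ref{T:bound} we may and do assume that
\[
r\geqslant3\quad\text{and}\quad k\leqslant r/2,\qquad\text{whence}\quad r-k\geqslant2 .
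\]

\begin{defi}
A \emph{track} is a sequence $g=(g_i)_{i\in\mathbb Z}$ of braids such that
\[
g_{i-1}\pre g_i\pre g_{i-1}\delta\quad\text{and}\quad g_{i+r}=xg_i\delta^{-p}\qquad\text{for all }i.
\]
Its \emph{word} is the sequence of its \emph{letters} $s_i=g_{i-1}^{-1}g_i$. Two tracks are \emph{equivalent} if they differ by a shift of indices and right multiplication by a power of~$\delta$.
\end{defi}

The letters are simple, $s_{i+r}=\tau^{-p}(s_i)$, and $x^{g_i}=s_{i+1}\cdots s_{i+r}\delta^p$. Since $p$ is maximal and $p+r$ is minimal, $x^{g_i}$ lies in $SSS(x)$, and
\begin{equation}\label{E:taut}
g_{i-1}\delta\ \text{ and }\ g_{i+1}\ \text{ are incomparable.}
\end{equation}
Thus every letter is an atom or a coatom, and $\partial s_i$ and $s_{i+1}$ are distinct non-adjacent vertices of~$H$. Among $r$ consecutive letters, exactly $k$ are coatoms. Conversely, normal forms show that every element of $SSS(x)$ equals $x^{g_0}$ for some track~$g$.

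There are two elementary ways of moving a track.

\emph{Flips.} Two tracks $g,h$ differ by a \emph{flip} at $i$ if they agree at all indices not congruent to $i$ modulo~$r$, and $g_{i-1}\prec g_i\prec h_i\prec g_{i+1}$. The three steps of this chain are then atoms. So $g$ reads an atom followed by a coatom where $h$ reads a coatom followed by an atom. As $g_{i-1}\delta\neq g_{i+1}$, we have $h_i=g_{i-1}\delta\wedge g_{i+1}$ and $g_i=g_{i-1}\vee g_{i+1}\delta^{-1}$. Hence, given~$i$, either track determines the other.

\emph{Parallels.} A track $h$ is a \emph{parallel} of $g$ if $g_i\prec h_i\prec g_{i-1}\delta$ for all~$i$. This requires $k=0$. The relation is symmetric up to equivalence, since $(g_{i-1}\delta)_i$ is then a parallel of~$h$. By~\eqref{E:taut} we have $h_i\neq g_{i+1}$ and $h_{i+1}\neq g_{i-1}\delta$, so that $h_{i+1}=h_i\vee g_{i+1}$ and $h_i=h_{i+1}\wedge g_{i-1}\delta$. Hence a parallel of $g$ is determined by any one of its terms. Now $g_{i-1}^{-1}h_i$ is a neighbour of $s_i$ in~$H$. So a track has at most three parallels, and at most two if one of its letters is a diagonal.

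The next lemma is proved by a lattice argument in the manner of~\cite{fgm,bggm2}.

\begin{lem}\label{L:connected}
Any two tracks are connected by a finite sequence of equivalences, flips and passages to a parallel.
\end{lem}

\begin{proof}
Suppose first that two tracks have a common term, up to right multiplication by a power of~$\delta$. After an equivalence they have the same term~$g_0$. If an atom $a$ is a prefix of both $\partial s_i$ and $s_{i+1}$, where $0<i<r$, then by~\eqref{E:taut} replacing $g_i$ by $g_ia$ defines a flip. This flip moves a coatom to the left in $s_1\cdots s_r$. So finitely many flips turn either track into the one given by the normal form of~$x^{g_0}$.

In general, note that the termwise meet of two tracks is a track, and that only finitely many tracks lie between two given ones. It is thus enough to connect distinct tracks $g\pre h$ with no track strictly between them. We may assume that they have no common term in the above sense. The track $(h_i\wedge g_i\delta)_i$ differs from~$g$, since every atom is a prefix of~$\delta$. So it equals~$h$, that is, $h_i\pre g_i\delta$ for all~$i$. Next, the track $(h_i\wedge g_{i+1})_i$ equals $h$ or~$g$. In the first case $g_i\prec h_i\prec g_{i+1}$ for all~$i$, which gives $k=r$, contrary to our assumption. In the second case $h_{i+1}\delta^{-1}\pre h_i\wedge g_{i+1}=g_i$ for all~$i$, so $h$ is a parallel of~$g$.
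\end{proof}

\section{Proof of Theorem~\ref{T:bound}}\label{S:bound}

We first explain how to draw tracks in the plane, and show that every large flat picture has a periodic part. We then consider two cases:
\begin{itemize}
\item some track has only sides as letters (Proposition~\ref{P:sides});
\item every track has a letter which is not a side (Proposition~\ref{P:general}).
\end{itemize}

\subsection{Diagrams and their tilings}\label{S:diagrams}

Let $e_1,e_2$ be unit vectors at an angle of $120^\circ$, with $e_1$ pointing to the right and $e_2$ up and to the left, and let $e_3=e_1+e_2$. They span the equilateral triangular lattice~$\Lambda$.

\begin{defi}
A \emph{diagram} is a map $f$ from a subset of $\Lambda$ to $B_4$ such that, whenever it is defined, the \emph{label} $f(v)^{-1}f(v+e_j)$ of the edge from $v$ to $v+e_j$ is an atom for $j=1,2$ and a coatom for $j=3$.
\end{defi}

Each unit triangle of a diagram carries one of the factorizations~\eqref{E:rel}, so at most one of its edges has a special label. Erasing the special edges gives a tiling by \emph{triangles} and \emph{lozenges}, where a lozenge may be cut in half by the boundary.

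Fix a vertex $v$. To an edge at $v$ with label $s$ we associate the vertex $s$ of $H$ if the edge is outgoing, and $\partial s$ if it is incoming. At its three corners, a unit triangle carrying $c=ab$ then yields three edges of~$H$, as shown by
\[
c=a\cdot b,\qquad \partial a=b\cdot\partial c,\qquad \partial b=\partial c\cdot\tau(a).
\]
In each equation, the last factor is special if and only if the edge opposite to the corner is. So turning around $v$ describes a walk in~$H$. If this walk does not backtrack, then $\cn T$ stands for the corner of a triangle, $\cn A$ for an acute corner of a lozenge, and $\cn O$ for an obtuse one. We call $v$ \emph{flat} if its six neighbours are in the diagram and the walk is a 6-cycle. The corners at a flat vertex are arranged as in~\eqref{E:rings}. In particular, two triangles never share an edge there, and two lozenges sharing an edge are translates of each other.

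Suppose that the six neighbours of $v$ are in the diagram, and that the two horizontal labels at $v$ are consecutive letters of a track. The upper and lower halves of the walk are then paths of length~3 between the same non-adjacent vertices. As $H$ has no 4-cycle, they either form a 6-cycle or coincide. Thus
\begin{equation}\label{E:fold}
v\text{ is not flat}\iff f(v+e_2)=f(v-e_3)\delta\iff f(v+e_3)=f(v-e_2)\delta .
\end{equation}
For instance, let $k=0$, and lay a track along a horizontal line by setting $f(ie_1)=g_i$. Adding a track as the row above or the row below amounts to choosing a parallel $h$ of~$g$ and setting $f(ie_1+e_2)=h_i$ or $f(ie_1-e_3)=h_i\delta^{-1}$, respectively. By~\eqref{E:fold}, the vertices of the middle row are flat if and only if the two parallels chosen are different.

Now consider a segment of ordinary edges in any direction, and turn the picture so that it is horizontal. On a given side of the segment, we say that an edge has \emph{type}~$\triangle$ if it borders a triangle. It has type $L$ or $R$ if it borders a lozenge whose obtuse corner is at its left or right end, respectively. At an inner vertex, the corners on this side, read from left to right, determine the types of the two edges:
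\[
\begin{array}{llll}
\text{\emph{straight} vertex:}&\cn{AO}\ \ (L,L),&\cn{OA}\ \ (R,R),&\cn{TAT}\ \ (\triangle,\triangle);\\[2pt]
\text{\emph{turning} vertex:}&\cn{ATA}\ \ (L,R),&\cn{OT}\ \ (R,\triangle),&\cn{TO}\ \ (\triangle,L).
\end{array}
\]
By~\eqref{E:rings}, a flat vertex is either straight on both sides or turning on both sides. On a track, a side $\sigma_i$ can be followed by no side other than $\sigma_i$ or~$\sigma_{i-1}$. The three paths of length~3 from $\partial\sigma_i=c_{i+1}$ to $\sigma_i$ form the first line of the table, and those to $\sigma_{i-1}$ form the second. So on a track, a vertex between two sides is straight exactly when these sides are equal.

The turning vertices cut the segment into \emph{runs}. The table says that
\begin{equation}\label{E:cycle}
\text{the type is constant on each run, and the runs follow the cycle }L,R,\triangle.
\end{equation}
An inverted triangle separates an $L$-run from the next $R$-run, and an upright lozenge stands at each inner vertex of a $\triangle$-run (Figure~\ref{F:strip}).

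\begin{figure}[ht]
\begin{tikzpicture}[x=0.9cm,y=0.78cm]
\foreach \i in {0,1,5} \draw[fill=black!15] (\i,0)--++(1,0)--++(-0.5,1)--++(-1,0)--cycle;
\draw[fill=black!15] (2,0)--(3,0)--(3.5,1)--(2.5,1)--cycle;
\draw[fill=black!15] (4,0)--(4.5,1)--(4,2)--(3.5,1)--cycle;
\draw (1.5,1)--(2.5,1);
\draw[dotted] (3.5,1)--(4.5,1);
\draw[very thick] (0,0)--(6,0);
\foreach \i in {2,3,5} \fill (\i,0) circle (2pt);
\node at (1,-0.4) {$L$}; \node at (2.5,-0.4) {$R$};
\node at (4,-0.4) {$\triangle$}; \node at (5.5,-0.4) {$L$};
\end{tikzpicture}
\caption{The tiles above a segment with three turning vertices.}\label{F:strip}
\end{figure}

\subsection{Large flat discs}

A segment of ordinary edges is called \emph{straight} if all its inner vertices are straight, and \emph{turning} if they are all turning. The following lemma takes the place of the Masur-Minsky bound.

\begin{lem}\label{L:uniform}
There is a constant $K$ with the following property. Let $n\geqslant1$, and suppose that all lattice points of a disc of radius $Kn$ are flat vertices of a diagram. Then the disc contains a straight or a turning segment of length~$n$.
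\end{lem}

\begin{proof}
We assume that there is no straight segment of length~$n$, and construct a turning one, starting near the centre. Each of the three steps below only involves tiles at distance $O(n)$ from its starting point. So for $K$ large we never leave the disc.

\emph{Step 1: chains.} Call a vertex $\cn{OTOT}$ a \emph{joint}. A \emph{chain} is a maximal sequence $P_1,\dots,P_m$ of $m\geqslant2$ lozenges in which consecutive ones meet at a joint. Their short diagonals are aligned, and we draw them horizontally. The upper tips of the $P_j$ span a segment which is straight, since we read $\cn{TAT}$ below its inner vertices. Hence $m\leqslant n$. The edges of this segment have triangles below them, so above them lies a row of translates of one lozenge, the \emph{upper flank}. This flank has an acute corner at exactly one end of the segment. The same holds for the lower flank.

The right-hand vertex of $P_m$ is not a joint, so one of the two edges of $P_m$ at this vertex borders another lozenge. At the tip where that edge ends we read $\cn{OAT}$, and by~\eqref{E:rings} the next corner is~$\cn A$. So the flank on that side is acute at its right end. The same argument applies at the left end of the chain. As no flank is acute at both ends, each end of the chain borders exactly one further lozenge, and these two lie on opposite sides. Up to reflection, we obtain Figure~\ref{F:chain}:
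\begin{quote}
Both flanks have edges parallel to the unit vector $e$ pointing up and to the right. The only edges of the chain which border other lozenges are the upper left edge of $P_1$ and the lower right edge of~$P_m$.
\end{quote}

\begin{figure}[ht]
\begin{tikzpicture}[x=1cm,y=0.866cm]
\foreach \i in {0,1,2} \draw[fill=black!30] (\i,0)--++(0.5,1)--++(0.5,-1)--++(-0.5,-1)--cycle;
\foreach \i in {0.5,1.5}{
\draw[fill=black!10] (\i,1)--++(1,0)--++(0.5,1)--++(-1,0)--cycle;
\draw[fill=black!10] (\i,-1)--++(1,0)--++(-0.5,-1)--++(-1,0)--cycle;}
\draw[fill=black!10] (0,0)--(0.5,1)--(0,2)--(-0.5,1)--cycle;
\draw[fill=black!10] (3,0)--(2.5,-1)--(3,-2)--(3.5,-1)--cycle;
\draw[ultra thick] (0.5,-1)--(2,2);
\fill (0.5,-1) circle (2.3pt); \fill (1,0) circle (2.3pt);
\fill (1.5,1) circle (2.3pt); \fill (2,2) circle (2.3pt);
\node[left] at (0.45,-1) {$v$}; \node[above] at (2,2) {$v+3e$};
\node at (0.5,0) {$P_1$}; \node at (1.5,0) {$P_2$}; \node at (2.5,0) {$P_3$};
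\end{tikzpicture}
\caption{A chain with its two flanks, crossed by a turning segment.}\label{F:chain}
\end{figure}

\emph{Step 2: there is no vertex $\cn{OAOA}$.} Suppose that $v$ is one. Let $e',e''$ be the edge vectors of a lozenge with an obtuse corner at~$v$. Move $v$ by $e'$ for as long as the next vertex is again $\cn{OAOA}$. This traces a straight segment, so it stops within $n$ steps. Now $v+e'$ has two adjacent lozenges but is not $\cn{OAOA}$, so the edge from $v+e'$ to $v+e'+e''$ borders a triangle. Next move $v$ by $e''$ in the same way. The property just obtained persists, because after each move $v+e'$ is a vertex of a triangle, and thus still not $\cn{OAOA}$. When we stop, the edge from $v+e''$ to $v+e'+e''$ borders a triangle as well. So we read $\cn{TOT}$ at $v+e'+e''$, which is therefore a joint. Its chain ends at~$v$, where both edges border lozenges. This contradicts Step~1.

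\emph{Step 3: the turning segment.} Choose a vertex $v$ of the form $\cn{OATAT}$ near the centre; by Step~2, any acute corner of a lozenge will do. Rotate and reflect the picture so that we read $\cn{TAT}$ above the horizontal line through~$v$, and so that the two lozenges below it share the edge from $v-e$ to~$v$. Let $P$ be the lozenge standing on~$v$. Its two lower edges border triangles. If neither of its obtuse vertices were a joint, then both of its upper edges would border lozenges, and its upper tip would be $\cn{OAOA}$. So $P$ belongs to a chain.

The lower flank of this chain contains one of the two lozenges below~$v$, so the chain is placed as in Figure~\ref{F:chain}, and not as in its mirror image. The lower right edge of $P$ borders a triangle, so $P\neq P_m$. Thus $v+e$ is a joint, and $v+2e$ is the upper tip of the next lozenge of the chain. Below $v+2e$ we read $\cn{TAT}$. Above it are therefore two lozenges, one of them in the upper flank, and they share the edge from $v+2e$ to $v+3e$. By Step~2, the vertex $v+3e$ is in the same situation as~$v$.

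On one side or the other of the line $v+\mathbb Re$, we read $\cn{ATA}$ at $v$ and at $v+2e$, and $\cn{OT}$ at $v+e$. These three vertices are therefore turning. Repeating the argument gives a turning segment of length~$n$.
\end{proof}

\begin{prop}\label{P:period}
Suppose that all lattice points of a disc of radius $(K+1)n$ are flat vertices of a diagram~$f$. Then the disc contains an equilateral triangle $E$ of side~$n$, whose base consists of ordinary edges, such that
\[
f(v+u)=zf(v)\qquad\text{whenever } v,\,v+u\in E .
\]
Here $z$ is a fixed braid, and $u$ is a vector of length $12$ parallel to the base.
\end{prop}

\begin{proof}
Erect $E$ on the segment given by Lemma~\ref{L:uniform} in the concentric disc of radius~$Kn$. Draw this segment horizontally, with unit vector~$e$. By~\eqref{E:cycle} there are three possibilities for the layer of tiles above it.
\begin{itemize}
\item The segment is turning. Then the layer has period~$3e$, and its top is turning.
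\item The segment is straight, of type $L$ or~$R$. Then the layer is a row of lozenges with period~$e$, and its top is straight.
\item The segment is straight, of type~$\triangle$. Between two consecutive upright lozenges we read $\cn{OTO}$, so they meet at a joint. We get a layer of double height with period~$e$, and its top is straight.
\end{itemize}
By induction, the pattern of special edges inside $E$ has period~$3e$.

The position of the special edge, or its absence, determines the $\tau$-orbit of a factorization~\eqref{E:rel}. So inside~$E$, translation by $3e$ changes the labels of each unit triangle by a power of~$\tau$. Two unit triangles sharing an ordinary edge have the same power, since $\langle\tau\rangle$ acts freely on ordinary labels. So do the two halves of a lozenge, since the two ends of a chord of $H$ always differ by~$\tau^2$. The power is thus constant, and the labels have period $u=12e$. This means that $f(v+u)f(v)^{-1}$ is constant.
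\end{proof}

\subsection{Some track has only sides as letters}

\begin{prop}\label{P:sides}
If all letters of some track are sides, then $\#SSS(x)\leqslant32r$.
\end{prop}

\begin{proof}
Here $k=0$, so there are no flips. We count the words of tracks up to shift and~$\tau$. Each of them accounts for at most $4r$ elements of $SSS(x)$, so it suffices to show that there are at most eight.

Suppose that a track $g$ has all its letters equal to one atom~$a$. For each atom $b\prec\partial a$, the sequence $(g_ib)_i$ is a parallel of $g$ with constant letter~$a^b$. There are no other parallels, since one term determines a parallel. By Lemma~\ref{L:connected} all words are then constant, and we are done. So we assume that no word is constant.

Let $g$ be a track of sides. Its runs are finite, and their lengths determine its word up to shift and~$\tau$. Draw a parallel $h$ above it.

\emph{Suppose that some $\triangle$-run of $g$ has length at least~$2$.} We claim that $h$ has no parallel other than the one given by~$g$. The word of $h$ contains both diagonals and sides, so it contains a finite maximal segment $I$ of sides. Below~$I$, the first edge borders a lozenge from an $L$-run of~$g$, and the last edge borders one from an $R$-run (Figure~\ref{F:strip}). So these two edges have different types from below. At either end of~$I$, starting from the diagonal and passing below, we read $\cn{OTA}$. If a second parallel were drawn above~$h$, then the vertices of $h$ would be flat, and by~\eqref{E:rings} the next corner at either end would be~$\cn T$. So both edges would have type $\triangle$ from above. By~\eqref{E:cycle}, the number of turning vertices of $I$ would be a multiple of~3, and the two types from below would agree. This proves the claim.

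\emph{Suppose that all $\triangle$-runs of $g$ have length~$1$.} Then $h$ is again a track of sides. If $m_j$ and $n_j$ are the lengths of the $L$-runs and the $R$-runs of~$g$, then the run lengths of $g$ and of $h$ are
\[
(\dots,m_j,n_j,1,m_{j+1},n_{j+1},1,\dots)\quad\text{and}\quad(\dots,m_j,1,n_j,m_{j+1},1,n_{j+1},\dots).
\]
Both arise from the same \emph{core} $(\dots,m_j,n_j,m_{j+1},n_{j+1},\dots)$ by inserting a $1$ in every second gap. Up to shift, a sequence has at most one core: if two residue classes of positions modulo~3 contain only~1's, it does not matter which one is deleted. Conversely, a core gives rise to at most two sequences.

Hence the tracks which can be reached from $g$ through tracks of sides have at most two words. These have at most six further words as parallels, and by the claim nothing lies beyond those. By Lemma~\ref{L:connected} there are at most eight words in all.
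\end{proof}

\subsection{Every track has a letter which is not a side}

Throughout this subsection we assume that no track consists of sides alone. Let $w=(r-k)e_1+ke_3$. A \emph{staircase} is a bi-infinite lattice path with steps $e_1$ and $e_3$ which is invariant under translation by~$w$. A \emph{band} is a diagram~$f$, defined either on the closed region between two non-crossing staircases or on all of~$\Lambda$, such that
\[
f(v+w)=xf(v)\delta^{-p}.
\]
If $k=0$, we require in addition that all vertices off the boundary be flat. The values of a band along any staircase in its domain form a track. We say that the band \emph{carries} this track and all equivalent ones. Every track is carried by a band whose domain is a single staircase.

\begin{lem}\label{L:enlarge}
A band which does not carry all tracks extends to a strictly larger band.
\end{lem}

\begin{proof}
By Lemma~\ref{L:connected}, the track $g$ on some staircase has a flip or a parallel $h$ which is not carried.

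If $k=0$, then $g$ has a diagonal among its letters, and so it has at most two parallels. If $g$ were an inner row, the two adjacent rows would supply both of them, by flatness. So $g$ is a boundary row, and we add $h$ as a new row. The new inner vertices are flat by~\eqref{E:fold}.

If $k>0$, then $h$ differs from $g$ by a flip at some index~$i$, corresponding to a vertex~$v$. Suppose that $g_i\prec h_i$, so that the staircase passes through $v-e_1$, $v$ and $v+e_3$. If $v+e_2$ were in the domain, then diverting the staircase through $v+e_2+\mathbb Zw$ would give~$h$, by uniqueness of flips. So $v$ lies on the upper boundary. This boundary also passes through $v-e_1$ and $v+e_3$, since otherwise it would pass below them. We can thus enlarge the band by setting $f(v+e_2+jw)=h_{i+jr}$ for $j\in\mathbb Z$. If $h_i\prec g_i$, we argue in the same way with $v-e_2$ and the lower boundary.
\end{proof}

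\begin{prop}\label{P:general}
If every track has a letter which is not a side, then $\#SSS(x)=O(r^2)$.
\end{prop}

\begin{proof}
In any band we have $x^{f(v+w)}=\tau^{-p}(x^{f(v)})$. If the band carries all tracks, then every element of $SSS(x)$ is of the form $\tau^j(x^{f(v)})$. So $\#SSS(x)$ is then at most four times the number of vertices modulo~$w$.

Fix a large constant~$C'$. Starting from a single track, we apply Lemma~\ref{L:enlarge} until the band either carries all tracks or has more than $C'r^2$ vertices modulo~$w$. Only the second case remains to be considered. Modulo $w$ there are $r$ lattice lines of direction~$e_2$, so one of them contains more than $C'r$ vertices of the band. The angle between $e_2$ and $w$ is between $60^\circ$ and~$120^\circ$, and a staircase stays within distance $r$ of the line of direction $w$ through any of its vertices. So, for $C'$ large enough, there is a strip $N$ parallel to~$w$, of width $200(K+1)r$, whose $r$-neighbourhood lies in the band.

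We claim that there are a strip $S\subset N$ of width $12r$, a lattice vector $u$ of length at most $12$ which is not parallel to~$w$, and a braid $z$ commuting with~$x$, such that
\begin{equation}\label{E:period}
f(v+u)=zf(v)\qquad\text{whenever }v,\,v+u\in S .
\end{equation}

\emph{Suppose that all vertices of $N$ are flat.} Proposition~\ref{P:period}, with $n=100r$, provides $E\subset N$, $u$ and~$z$. If $u$ were parallel to~$w$, then $k$ would be $0$ and the base of $E$ would lie on a track of sides, which is excluded. The triangle $E$ contains the disc of radius $20r$ about its centre. Computing $f(v+u+w)$ in two ways, for $v$ near this centre, gives $zx=xz$. Let $S$ be the strip of width $12r$ whose middle line passes through the centre. Any pair $v,v+u\in S$ can be moved into $E$ by a multiple of~$w$, and \eqref{E:period} follows.

\emph{Suppose that some vertex $v$ of $N$ is not flat.} Then $k\geqslant1$. Since $r-k\geqslant2$, the two horizontal edges at any vertex of $N$ lie on a common staircase of the band, so \eqref{E:fold} applies throughout~$N$. It gives $f(v-e_3)\delta\prec f(v-e_2)\delta=f(v+e_3)$. By~\eqref{E:taut}, no staircase passes through $v-e_3$, $v$ and $v+e_3$. Therefore $k=1$ and $w=re_1+e_2$. The last condition of~\eqref{E:fold} at $v$ is the middle condition at $v+e_1$. So non-flatness spreads along the horizontal line through~$v$, and from there, by multiples of~$w$, to all of~$N$. Thus translation by $e_2+e_3$ multiplies $f$ on the right by~$\delta$. The claim holds for the central strip $S$ of~$N$, with $u=4(e_2+e_3)$ and $z=\delta^4$.

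By~\eqref{E:period}, the formula $F(v+ju)=z^jf(v)$, for $v\in S$ and $j\in\mathbb Z$, defines a map $F$ on all of~$\Lambda$. Any vertex can be moved into~$S$, together with its six neighbours, by a multiple of~$u$. Since $z$ commutes with~$x$, it follows that $F$ is a band. It cannot be enlarged, so by Lemma~\ref{L:enlarge} it carries all tracks. Finally $x^{F(v+u)}=x^{F(v)}$, and hence
\[
\#SSS(x)\leqslant4\,[\Lambda:\mathbb Zu+\mathbb Zw]=O(r).\qedhere
\]
\end{proof}

Propositions~\ref{P:sides} and~\ref{P:general} together prove Theorem~\ref{T:bound}.

\begin{remark}
The exponent in Theorem~\ref{T:bound} cannot be lowered. Section~3.3 of~\cite{cw} exhibits rigid braids of canonical length $3m+5$ with $4(3m+2)(3m+5)$ rigid conjugates, and these all lie in the Super Summit Set.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We check the algorithm of the Introduction, counting time as usual on a random access machine. The braids $x$ and $y$ are conjugate if and only if $\bar x\in SSS(y)$. In that case $x^{z_1}=y^{z_2c}$, so the braid $z=z_2cz_1^{-1}$ satisfies $x=y^z$.

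Step~(1) takes time $O(\ell^2)$ by Proposition~\ref{P:standard}(i). In step~(2) we conjugate each listed braid by the thirteen non-trivial simple elements. We keep those results which are new and have the same infimum and supremum as~$\bar y$. By Proposition~\ref{P:standard}(iii) this produces all of $SSS(y)$. Each conjugation takes time $O(\ell)$ by Proposition~\ref{P:standard}(ii). So does each search or insertion in the list, if the normal forms are stored in a prefix tree. The canonical length of $\bar y$ is $O(\ell)$, so by Theorem~\ref{T:bound} the list has $O(\ell^2)$ entries. Thus step~(2) takes time $O(\ell^3)$.

With each new entry we record the entry and the simple element which produced it. In step~(3) we look up $\bar x$ and follow these records back to~$\bar y$, which gives $c$ in time $O(\ell^2)$. The total running time is $O(\ell^3)$. \qed

\end{document}
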